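\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tabularx,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\D}{\mathcal{D}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Polynomial kernels for minimum cost connectivity augmentation\\ in directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of raising the connectivity of a directed graph from $k-1$ to $k$ by adding at most $p$ edges from a given list, at minimum total cost. We show that it has a polynomial kernel parameterized by $p$ alone, for both edge- and node-connectivity, with arbitrary $k$ and arbitrary nonnegative costs. Such a kernel was known only for $k=1$. The method also yields a polynomial kernel for increasing the node-connectivity of an undirected graph by one, where kernels were known only for $k\le 2$.
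\end{abstract}

\section{Introduction}

How can an existing network be made to survive one more failure? For networks with one-way connections, this question goes back at least to Eswaran and Tarjan \cite{ET}, who determined how many new edges are needed to make a directed graph strongly connected. Higher connectivity comes in two kinds, depending on whether it is edges or nodes that may fail.

If any new edge may be added and only their number matters, both kinds are well understood. Frank \cite{Frank} solved the problem of making a directed graph $k$-edge-connected, and Frank and Jord\'an \cite{FJ} solved the node-connectivity version. The latter paper treats the two as special cases of one problem, in which $k$ edge-disjoint paths are required from every node of a set $S$ to every node of a set $T$, and new edges must go from $S$ to $T$.

The picture changes when the new edges must be taken from a list of \emph{links}, each with its own cost. Making an edgeless directed graph on $n$ nodes strongly connected with $n$ links means finding a Hamiltonian cycle, so the problem is NP-hard already for $k=1$. We consider the case when the input graph is $(k-1)$-connected and the target is $k$, and we look for a cheapest solution with at most $p$ links. The two resulting problems will be called \emph{Minimum Cost Directed Edge-Connectivity Augmentation by One} and \emph{Minimum Cost Directed Node-Connectivity Augmentation by One}.

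These problems have mainly been studied through approximation algorithms; see \cite{FJJ,CL,Nutov14} and the recent constant factor approximation of Belgi and Nutov \cite{BN}. Our interest is in exact preprocessing. A problem is \emph{fixed-parameter tractable} with parameter $p$ if it can be solved in time $f(p)$ times a polynomial of the input size. It has a \emph{polynomial kernel} if every instance of its decision version can be turned, in polynomial time, into an equivalent instance of size $p^{O(1)}$. For decidable problems the second property implies the first, and it is regarded as considerably stronger.

In undirected graphs, Guo and Uhlmann \cite{GU} gave polynomial kernels for increasing edge- or node-connectivity from 1 to 2 with unit costs. Marx and V\'egh \cite{MV} allowed arbitrary costs, and for edge-connectivity they handled the step from $k-1$ to $k$ for every $k$. Later work gave faster or more general fixed-parameter algorithms \cite{BFG,Nutov24,CR,KT}. In particular, Korhonen and Thorup \cite{KT} showed that with unit costs, node-connectivity augmentation is fixed-parameter tractable in $p+k$. These algorithms do not come with polynomial kernels.

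In directed graphs, the results we know of concern $k=1$. Klinkby, Misra and Saurabh \cite{KMS} proved that strong connectivity augmentation is fixed-parameter tractable, answering a question from \cite{GU}, and asked for a polynomial kernel. Koana and Kumabe \cite{KK} recently found one, with $O(p^4)$ nodes. Their proof uses the fact that for $k=1$ the edges of the input graph can be duplicated without changing the problem. This fails for $k\ge2$, and to our knowledge no polynomial kernel has been published for any such $k$. We settle the question for all $k$ at once.

\begin{theorem}\label{th:main}
Minimum Cost Directed Edge-Connectivity Augmentation by One and Minimum Cost Directed Node-Connectivity Augmentation by One have polynomial kernels parameterized by $p$. The target $k$ is part of the input, and the size of the kernel does not depend on it.
\end{theorem}

We prove this in the $ST$-connectivity model of Frank and Jord\'an. Following \cite{MV}, we also give every link a positive integer weight, and let $p$ bound the total weight of the solution. Section~\ref{sec:prelim} has the formal definition.

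\begin{theorem}\label{th:ST}
The following hold for Weighted Minimum Cost $ST$-Connectivity Augmentation by One. All algorithms are deterministic.
\begin{enumerate}[(a)]
\item In polynomial time, we can either conclude that the instance is infeasible, or select at most $4p^6$ of its links so that, if the instance is feasible, they contain an optimal solution.
\item The decision version reduces in polynomial time to an $O(p^{20})$-bit instance of a problem in NP, and it has a polynomial kernel.
\item An optimal solution can be found in time $2^{O(p\log p)}$ times a polynomial of the input size.
\end{enumerate}
\end{theorem}

The proof is built on the key idea of Marx and V\'egh \cite{MV}. They first enlarge the link set to a \emph{metric} one, in which a single heavy link can stand for several original links. They then show that a metric instance has an optimal solution that uses only the $O(p)$ \emph{corner nodes} of the tree or cactus representing the minimum cuts.

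No tree or cactus is available in our setting, and we adapt the idea in two ways. First, the metric completion allows two links to be merged even if they have no common node. It is enough that together they cover every minimum cut covered by the merged link. Second, corner nodes are replaced by \emph{corner sets}, which are extreme minimum cuts specified by three out of $O(p)$ terminals. The main step is a dichotomy (Lemma~\ref{lem:merge}). Either the tail of a link of the solution lies in a suitable corner set, or that link can be merged with another one. When no merge is possible, each link can be exchanged for the cheapest link running between the same two corner sets, and there are only $O(p^5)$ such links.

Several other ingredients have precedents. Minimal minimum cuts are the usual \emph{cores} of approximation algorithms \cite{Nutov14}. Replacing a link with the help of the two extreme cuts that only this link covers is a step in \cite{KT}. For $k=1$, Koana and Kumabe \cite{KK} use shortest paths with a bounded number of links, and shrink the graph to a reachability relation; we do both in residual graphs. Our merging step plays the role that Mader's splitting-off theorem \cite{Mader} plays in their proof. Costs are shortened by the method of Frank and Tardos \cite{FT}, as in \cite{MV}.

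The dichotomy also applies when a link can be used in both directions. This gives the following result, which extends the node-connectivity kernels of \cite{GU,MV} from $k=2$ to every $k$.

\begin{theorem}\label{th:undir}
All three parts of Theorem~\ref{th:ST} hold for the weighted minimum cost problem of increasing the node-connectivity of an undirected graph by one, with $64p^6$ links in part~(a).
\end{theorem}

Some questions are left open. Our arguments need the input graph to be $(k-1)$-connected, and we prove nothing about larger increases. The last step of the kernelization uses NP-completeness, and we do not compute the degree of the resulting polynomial. Finally, for $k=1$ the kernel of \cite{KK} is smaller than ours and their algorithm is single-exponential in $p$. We do not know whether such a running time is possible for every $k$.

\section{Preliminaries}\label{sec:prelim}

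Let $G=(V,E)$ be a directed graph, possibly with parallel edges, and let $S,T\subseteq V$. The sets $S$ and $T$ may intersect. We write $d(X)$ for the number of edges leaving $X\subseteq V$, and $G+F$ for the graph obtained by adding the links in $F$. The set $X$ is an \emph{$ST$-cut} if it contains a node of $S$ and misses a node of $T$. The weight $w(F)$ and the cost $c(F)$ of a link set are sums over its elements.

\begin{center}
\fbox{\parbox{0.9\linewidth}{
Weighted Minimum Cost $ST$-Connectivity Augmentation by One\\[1mm]
\begin{tabularx}{\linewidth}{lX}
\textit{Input:} & Directed graph $G=(V,E)$, sets $S,T\subseteq V$, and integers $k,p>0$ such that $d(X)\ge k-1$ for every $ST$-cut $X$; a set $E^*$ of links, each with tail in $S$ and head in $T$; positive integer weights $w$ and nonnegative rational costs $c$ on $E^*$.\\
\textit{Find:} & A minimum cost set $F\subseteq E^*$ with $w(F)\le p$ such that $G+F$ has $k$ edge-disjoint paths from $s$ to $t$ for all distinct $s\in S$ and $t\in T$.
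\end{tabularx}}}
\end{center}

A link set that achieves the required connectivity is \emph{augmenting}. It is a \emph{solution} if, in addition, it has weight at most $p$ and finite cost. (Infinite costs will occur only in instances that we construct.) The decision version asks whether there is a solution of cost at most a given rational number $\alpha$. Directed edge-connectivity augmentation is the case $S=T=V$, and node-connectivity is treated in Section~\ref{sec:node}.

It is essential that links go from $S$ to $T$. Without this condition, the case $k=|S|=1$ would already contain Set Cover parameterized by the solution size, which is W[2]-hard.

We assume that $p$ is at most the length of the input, since otherwise our theorems are trivial. We also discard loops and links of weight greater than $p$.

An $ST$-cut $X$ is \emph{tight} if $d(X)=k-1$. Let $\D$ be the family of tight sets. We assume $\D\neq\emptyset$, as otherwise no link is needed. For $u\in S$ and $v\in T$, let
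\[
\D(u,v)=\{X\in\D : u\in X,\ v\notin X\}.
\]
For a link $e=(u,v)$ we write $\D(e)=\D(u,v)$, and say that $e$ \emph{covers} these sets. By Menger's theorem, $F$ is augmenting if and only if every tight set is covered by some link of $F$. The next two facts are standard.

\begin{proposition}\label{prop:cross}
If $X,Y\in\D(u,v)$, then $X\cap Y$ and $X\cup Y$ are in $\D(u,v)$. Any link covering one of these two sets also covers $X$ or $Y$.
\end{proposition}
\begin{proof}
Both sets contain $u$ and miss $v$, so both are $ST$-cuts. Submodularity gives
\[
2(k-1)=d(X)+d(Y)\ge d(X\cap Y)+d(X\cup Y)\ge 2(k-1),
\]
so both are tight. A link leaving $X\cap Y$ leaves whichever of $X,Y$ misses its head. A link leaving $X\cup Y$ leaves whichever contains its tail.
\end{proof}

For distinct $u\in S$ and $v\in T$, fix $k-1$ edge-disjoint simple paths from $u$ to $v$ in $G$. Let $G_{uv}$ be the \emph{residual graph} obtained by reversing their edges.

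\begin{proposition}\label{prop:res}
A set $X$ with $u\in X$ and $v\notin X$ is tight if and only if no edge of $G_{uv}$ leaves it. Consequently, a link set $A$ covers all of $\D(u,v)$ if and only if $v$ is reachable from $u$ in $G_{uv}+A$.
\end{proposition}
\begin{proof}
Each of the paths leaves $X$ once more than it enters $X$. Hence exactly $d(X)-(k-1)$ edges of $G_{uv}$ leave $X$. For the second statement, $v$ is unreachable from $u$ exactly when some set containing $u$ and missing $v$ is left by no edge of $G_{uv}+A$.
\end{proof}

In particular, the smallest member of $\D(u,v)$ containing a given node can be found by a graph search, if there is such a member. The same holds for the largest member missing a given node.

\section{Augmenting $ST$-connectivity by one}

\subsection{Metric instances}\label{sec:metric}

\begin{definition}\label{def:metric}
An instance is \emph{metric} if the following two conditions hold.
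\begin{enumerate}[(i)]
\item For all distinct $u\in S$, $v\in T$ and every $1\le j\le p$, there is exactly one link of weight $j$ from $u$ to $v$, possibly of infinite cost. We call it the \emph{$j$-link} from $u$ to $v$.
\item $c(h)\le c(e)+c(f)$ whenever $w(h)\ge w(e)+w(f)$ and $\D(h)\subseteq\D(e)\cup\D(f)$.
\end{enumerate}
\end{definition}

If two links form a path and $h$ joins its ends, then (ii) is the triangle inequality of \cite{MV}. We will need it also for links $e$ and $f$ that do not meet.

The \emph{metric completion} of an instance has the same $G,S,T,k,p$. It has the links prescribed by (i), with costs
\begin{equation}\label{eq:completion}
\bar c(h)=\min\{c(A): A\subseteq E^*,\ w(A)\le w(h),\ A\text{ covers all of }\D(h)\}.
\end{equation}
If $\bar c(h)$ is finite, let $A(h)$ be a set attaining the minimum.

\begin{lemma}\label{lem:metric}
The metric completion is metric, and it can be computed in polynomial time together with the sets $A(h)$. It has a solution if and only if the original instance does, and the optimum values agree. If $\bar F$ is optimal for the completion, then $\bigcup_{h\in\bar F}A(h)$ is optimal for the original instance.
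\end{lemma}
\begin{proof}
Let $e,f,h$ be as in (ii), with $\bar c(e)$ and $\bar c(f)$ finite. Then $A(e)\cup A(f)$ is admissible in \eqref{eq:completion} for $h$, so $\bar c(h)\le\bar c(e)+\bar c(f)$.

Let $h$ be the $j$-link from $u$ to $v$. By Proposition~\ref{prop:res}, $\bar c(h)$ is the least cost of a path from $u$ to $v$ in $G_{uv}+E^*$ whose links have total weight at most $j$. Here the edges of $G_{uv}$ have zero cost and weight. This is a shortest path problem on $j+1$ copies of $G_{uv}$, in which a link $e$ leads from copy $i$ to copy $i+w(e)$.

Given a solution of the original instance, replace each of its links $e$ by the $w(e)$-link with the same ends. Taking $A=\{e\}$ in \eqref{eq:completion} shows that the cost does not increase. Conversely, if $\bar F$ is a solution of the completion, then $\bigcup_{h\in \bar F}A(h)$ covers $\D$, has weight at most $w(\bar F)$, and costs at most $\bar c(\bar F)$.
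\end{proof}

\subsection{Corner links}\label{sec:corner}

By Proposition~\ref{prop:cross}, no link covers two different inclusion-minimal tight sets, as their intersection would be a smaller tight set. Likewise, no link covers two different inclusion-maximal tight sets. Thus the instance is infeasible if there are more than $p$ minimal or more than $p$ maximal tight sets. Every minimal tight set is the smallest member of some $\D(u,v)$, and every maximal one is the largest member of some $\D(u,v)$. Hence we can list them in polynomial time.

Assume that there are at most $p$ of each kind. Form $Z_S\subseteq S$ by choosing a node of $S$ in each minimal tight set. Form $Z_T\subseteq T$ by choosing a node of $T$ outside each maximal tight set. The nodes of $Z=Z_S\cup Z_T$ are the \emph{terminals}. We have $|Z_S|,|Z_T|\le p$, and
\begin{equation}\label{eq:term}
\text{every tight set contains a node of $Z_S$ and misses a node of $Z_T$.}
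\end{equation}

For $s\in Z_S$, $t\in Z_T$ and $z\in Z$, we define the following \emph{corner sets} whenever they exist:
\begin{align*}
L(s,t,z)&=\text{the smallest member of $\D(s,t)$ that contains $z$},\\
R(s,t,z)&=\text{the largest member of $\D(s,t)$ that misses $z$}.
\end{align*}
In a metric instance, the \emph{class} $(s,t,z,z',j)$ consists of the $j$-links $(u,v)$ with
\[
u\in L(s,t,z)\qquad\text{and}\qquad v\notin R(s,t,z').
\]
From every class that has a link of finite cost, fix one cheapest link. These are the \emph{corner links}. They can be found in polynomial time, and their number is at most $p\cdot p\cdot 2p\cdot 2p\cdot p=4p^5$.

\begin{theorem}\label{th:corner}
Every feasible metric instance has an optimal solution consisting of corner links.
\end{theorem}

Let $F$ be an augmenting link set. A tight set is \emph{private} for $e\in F$ if $e$ is the only link of $F$ covering it. By Proposition~\ref{prop:cross}, the private sets of $e$ are closed under intersection and union. So if $e$ has a private set, then it has a smallest one $X_e$ and a largest one $Y_e$.

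The following lemma is the main step. It makes no reference to costs or weights, and the only property of the terminals that it uses is \eqref{eq:term}.

\begin{lemma}\label{lem:merge}
Let $F$ be an augmenting link set, let $X$ be a private set of $e=(u,v)\in F$, and let $s\in Z_S\cap X$ and $t\in Z_T\setminus X$. Suppose that $u\notin L(s,t,z)$ for every $z\in Z\cap X$. Then there is a link $f=(x,y)\in F\setminus\{e\}$ with $x,y\in X$ such that
\begin{enumerate}[(i)]
\item $\D(x,v)\subseteq\D(e)\cup\D(f)$, and
\item every set in $\D(f)\setminus\D(x,v)$ is covered by a link of $F\setminus\{e\}$ whose head lies outside $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $X\in\D(s,t)$, the set $L(s,t,z)$ exists and is contained in $X$ for each $z\in Z\cap X$. The union of these sets is tight by Proposition~\ref{prop:cross}. It contains $Z\cap X$, and by assumption it misses $u$. We may therefore choose an inclusion-maximal tight set $M$ subject to
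\begin{equation}\label{eq:M}
Z\cap X\ \subseteq\ M\ \subseteq\ X\setminus\{u\}.
\end{equation}
Let $f=(x,y)\in F$ cover $M$. Then $f\ne e$, because $u\notin M$. Hence $f$ does not cover the private set $X$. As $x\in M\subseteq X$, it follows that $y\in X\setminus M$.

To prove (i), let $W\in\D(x,v)$ be a set not covered by $e$. Then $u\notin W$. The sets $W$, $X$ and $M$ all belong to $\D(x,v)$, so $M\cup(W\cap X)$ is tight. This set satisfies \eqref{eq:M}, and the maximality of $M$ gives $W\cap X\subseteq M$. Since $y\in X\setminus M$, we get $y\notin W$. Thus $f$ covers $W$.

To prove (ii), let $W\in\D(f)\setminus\D(x,v)$, so that $x,v\in W$ and $y\notin W$. Both $W$ and $M$ belong to $\D(f)$, hence $W\cup M$ is tight. By \eqref{eq:term}, it misses some terminal $t'\in Z_T$. All terminals of $X$ are in $M$ by \eqref{eq:M}, so $t'\notin X$. Thus $W,X\in\D(x,t')$, and $W\cup X$ is tight.

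Let $g\in F$ cover $W\cup X$. The head of $g$ lies outside both $W$ and $X$. Since $v\in W$, we have $g\ne e$, and so $g$ does not cover $X$. By Proposition~\ref{prop:cross}, $g$ covers $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:corner}]
Among the optimal solutions, take one with the fewest links, and among these, one with the fewest non-corner links. Call it $F$, and suppose that $e=(u,v)\in F$ is not a corner link. The link $e$ has a private set, since otherwise it could be deleted. By \eqref{eq:term}, we can pick $s\in Z_S\cap X_e$ and $t\in Z_T\setminus Y_e$. Then $X_e,Y_e\in\D(s,t)$.

\begin{claim}\label{cl:tail}
There is a terminal $z\in X_e$ with $u\in L(s,t,z)$.
\end{claim}
\begin{proof}
Otherwise, apply Lemma~\ref{lem:merge} with $X=X_e$ to obtain $f=(x,y)$. We have $x\in X_e$ and $v\notin X_e$, so $x\neq v$. Also, $w(e)+w(f)\le p$. Let $h$ be the $(w(e)+w(f))$-link from $x$ to $v$, and let
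\[
F'=(F\setminus\{e,f\})\cup\{h\}.
\]
Part (i) of the lemma and the metric property give $c(h)\le c(e)+c(f)$. So $F'$ has fewer links than $F$, and no greater weight or cost. We reach a contradiction by showing that $F'$ is augmenting.

Let $W$ be a tight set not covered by $F\setminus\{e,f\}$. Suppose first that $f$ covers $W$. If $h$ did not cover $W$, then part (ii) would give a link of $F\setminus\{e\}$ that covers $W$ and has its head outside $X_e$. This link is not $f$, as $y\in X_e$, contrary to the choice of $W$. Suppose next that $f$ does not cover $W$. Then $W$ is private for $e$, so $x\in X_e\subseteq W$ and $v\notin W$. In both cases $h$ covers $W$.
\end{proof}

The situation is symmetric under reversing all edges and links, exchanging $S$ with $T$ and $Z_S$ with $Z_T$, and complementing the tight sets. The symmetric form of Claim~\ref{cl:tail} gives a terminal $z'\notin Y_e$ with $v\notin R(s,t,z')$.

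Thus $e$ belongs to the class $(s,t,z,z',w(e))$. Let $e'=(u',v')$ be the corner link of this class, so that $w(e')=w(e)$ and $c(e')\le c(e)$. By the definition of the corner sets,
\[
u'\in L(s,t,z)\subseteq X_e\qquad\text{and}\qquad v'\notin R(s,t,z')\supseteq Y_e .
\]
Every private set of $e$ lies between $X_e$ and $Y_e$, and is therefore covered by $e'$. Hence $(F\setminus\{e\})\cup\{e'\}$ is an optimal solution. It has no more links than $F$ and fewer non-corner links, a contradiction.
\end{proof}

Parts (a) and (c) of Theorem~\ref{th:ST} now follow. Compute the metric completion and its set $C$ of corner links. By Lemma~\ref{lem:metric} and Theorem~\ref{th:corner}, if the original instance is feasible, then $\bigcup_{h\in C}A(h)$ contains an optimal solution. Each $A(h)$ has at most $p$ links, so this union has at most $4p^6$. To find an optimal solution, try all $2^{O(p\log p)}$ subsets of $C$ of size at most $p$, and expand the best solution among them by Lemma~\ref{lem:metric}.

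\subsection{Shrinking the graph and the costs (Proof of Theorem~\ref{th:ST}(b))}\label{sec:size}

We keep only the corner links $C$, with their costs $\bar c$. The graph, the target $k$ and the costs may still be large. Let $U$ consist of the terminals and the ends of the links in $C$, so that $|U|=O(p^5)$. For distinct $s\in Z_S$ and $t\in Z_T$, let $H_{st}$ be the directed graph on $U$ that has an edge $ab$ whenever $b$ is reachable from $a$ in $G_{st}$.

\begin{proposition}\label{prop:reach}
A set $F\subseteq C$ is augmenting if and only if $t$ is reachable from $s$ in $H_{st}+F$ for all distinct $s\in Z_S$ and $t\in Z_T$.
\end{proposition}
\begin{proof}
By \eqref{eq:term}, $\D$ is the union of these families $\D(s,t)$. By Proposition~\ref{prop:res}, $F$ covers $\D(s,t)$ if and only if $G_{st}+F$ has a path from $s$ to $t$. The parts of such a path that remain after deleting its links start and end in $U$. They can be replaced by edges of $H_{st}$, and conversely.
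\end{proof}

The graphs $H_{st}$ take $O(p^{12})$ bits in total, and we no longer need $G$ or $k$. For the costs we use the following theorem.

\begin{theorem}[Frank and Tardos \cite{FT}]\label{th:FT}
Given $a\in\mathbb{Q}^m$ and a positive integer $N$, one can compute in polynomial time a vector $a'\in\mathbb{Z}^m$ with $\|a'\|_\infty\le 2^{4m^3}N^{m(m+2)}$ such that $a\cdot b$ and $a'\cdot b$ have the same sign for every $b\in\mathbb{Z}^m$ with $\|b\|_1\le N-1$.
\end{theorem}

Apply it with $N=p+2$ to the vector formed by the costs of the corner links and the budget $\alpha$. For every set $F$ of at most $p$ corner links, the truth of $\bar c(F)\le\alpha$ is preserved. As $m=O(p^5)$, each new number has $O(p^{15})$ bits.

We have obtained an equivalent instance, of $O(p^{20})$ bits, of the following problem. We are given directed graphs on a common node set, each with a source and a sink, together with links that have weights and costs. We must decide whether some link set within the two budgets makes every sink reachable from its source in its own graph. This problem is in NP.

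The decision version of our augmentation problem is NP-hard, even for $k=1$, $S=T=V$, unit weights and $p=|V|$, by the Hamiltonian cycle example of the introduction. So there is a polynomial-time reduction from the problem just described to this special case. Applied to our $O(p^{20})$-bit instance, it produces an equivalent augmentation instance whose size and parameter are $p^{O(1)}$. This way of turning a compression into a kernel is standard; see \cite{BTY}. The proof of Theorem~\ref{th:ST} is complete.

\subsection{Node-connectivity augmentation (Proof of Theorem~\ref{th:main})}\label{sec:node}

A directed graph is \emph{$k$-node-connected} if it has more than $k$ nodes and stays strongly connected after deleting any set of fewer than $k$ nodes. Let $G=(V,E)$ be $(k-1)$-node-connected with $|V|>k$. We use the node splitting reduction to $ST$-connectivity, as in \cite{FJ}.

The graph $G'$ has two nodes $v^\inn$ and $v^\out$ for every $v\in V$. They are joined by one edge $v^\inn v^\out$ and by $k$ parallel edges $v^\out v^\inn$. Each edge $uv\in E$ is replaced by $k$ parallel edges $u^\out v^\inn$, and each link $(u,v)$ by a link $(u^\out,v^\inn)$ of the same weight and cost. Let $S$ be the set of out-copies and $T$ the set of in-copies.

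\begin{lemma}\label{lem:split}
Every $ST$-cut $X$ of $G'$ has $d(X)\ge k-1$. A link set makes $G$ $k$-node-connected if and only if its image covers all tight sets of $G'$.
\end{lemma}
\begin{proof}
Let $X$ be an $ST$-cut with $d(X)\le k-1$. No bundle of $k$ parallel edges leaves $X$. In particular,
\begin{equation}\label{eq:inout}
v^\out\in X\quad\Longrightarrow\quad v^\inn\in X .
\end{equation}
Put $P=\{v: v^\out\in X\}$ and $Q=\{v: v^\inn\notin X\}$. These sets are nonempty and disjoint, $G$ has no edge from $P$ to $Q$, and $d(X)=|V\setminus(P\cup Q)|$. Conversely, every pair $(P,Q)$ with these properties and with $|V\setminus(P\cup Q)|\le k-1$ arises from exactly one such $X$.

Deleting $V\setminus(P\cup Q)$ destroys the strong connectivity of $G$, so $d(X)\ge k-1$. The augmented graph is $k$-node-connected exactly when each such pair has a chosen link from $P$ to $Q$. This is the same as covering every tight set.
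\end{proof}

Thus both problems of Theorem~\ref{th:main} are special cases of the $ST$-problem, and parts (a) and (c) of Theorem~\ref{th:ST} apply to them. The final reduction in Section~\ref{sec:size} outputs an instance with $k=1$, $S=T=V$ and unit weights. That is an instance of both problems, which proves Theorem~\ref{th:main}.

\section{Augmenting the node-connectivity of undirected graphs}

In this section we prove Theorem~\ref{th:undir}. Let $G$ be an undirected $(k-1)$-node-connected graph with more than $k$ nodes. Regard each edge as two opposite directed edges, and construct $G'$, $S$, $T$ and $\D$ as in Section~\ref{sec:node}. An undirected link $e$ between $u$ and $v$ has two \emph{orientations}, $(u^\out,v^\inn)$ and $(v^\out,u^\inn)$. Let $\D(e)$ be the family of tight sets covered by either of them. By Lemma~\ref{lem:split}, a set $F$ of undirected links is augmenting if and only if the set $\vec F$ of all their orientations covers $\D$.

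For a node $a$ of $G'$, let $\tilde a$ be the other copy of the same node of $G$. The \emph{mirror} of a tight set $X$ is
\[
X^\top=\{a:\tilde a\notin X\}.
\]
In the notation of Lemma~\ref{lem:split}, mirroring exchanges $P$ and $Q$. Since $G$ is undirected, $X^\top$ is again tight. Mirroring reverses inclusion, and one orientation of a link covers $X$ if and only if the other covers $X^\top$.

\subsection{Metric instances and corner links}

We now call an instance metric if it has exactly one undirected $j$-link between any two nodes for each $1\le j\le p$, and satisfies condition (ii) of Definition~\ref{def:metric}. The metric completion is again given by \eqref{eq:completion}.

\begin{lemma}\label{lem:metric2}
Lemma~\ref{lem:metric} holds for undirected links.
\end{lemma}
\begin{proof}
Only the computation of $\bar c(h)$ needs a new argument. Let $(a,b)$ be an orientation of $h$. By mirroring, $A$ covers $\D(h)$ if and only if $\vec A$ covers $\D(a,b)$, that is, if and only if $G'_{ab}+\vec A$ has a path from $a$ to $b$.

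We may assume that this path uses at most one orientation of each link. Indeed, suppose that it uses $(x^\out,y^\inn)$ and later $(y^\out,x^\inn)$. At most $k-1$ of the $k$ parallel edges $x^\out x^\inn$ are reversed in $G'_{ab}$. So the whole stretch from $x^\out$ to $x^\inn$ can be replaced by one such edge. Hence the shortest path computation of Lemma~\ref{lem:metric}, charging each orientation separately, gives the correct value.
\end{proof}

An undirected link covers at most two minimal tight sets, so we may assume that there are at most $2p$ of them. Choose $Z_S$ as before, and let $Z_T=\{\tilde s:s\in Z_S\}$. The maximal tight sets are the mirrors of the minimal ones, so \eqref{eq:term} holds. Moreover, $z\in Z$ implies $\tilde z\in Z$.

The class $(s,t,z,z',j)$ now consists of the $j$-links having an orientation with tail in $L(s,t,z)$ and head outside $R(s,t,z')$. Choosing a cheapest link from each class as before gives at most $(2p)^2(4p)^2p=64p^5$ corner links.

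\subsection{Optimal solutions on corner links}

\begin{theorem}\label{th:corner2}
Every feasible undirected metric instance has an optimal solution consisting of corner links.
\end{theorem}
\begin{proof}
Choose $F$ as in the proof of Theorem~\ref{th:corner}, and suppose that $e\in F$ is not a corner link. Private sets are taken with respect to $\vec F$. Since $e$ cannot be deleted, some tight set is covered by no other link of $F$. By \eqref{eq:inout}, no tight set is covered by both orientations of $e$. Hence one orientation has private sets, and their mirrors are the private sets of the other.

Let $\vec e=(u^\out,v^\inn)$ be either orientation, and let $X$ and $Y$ be its smallest and largest private sets. Pick any $s\in Z_S\cap X$ and $t\in Z_T\setminus Y$.

\begin{claim}\label{cl:tail2}
There is a terminal $z\in X$ with $u^\out\in L(s,t,z)$.
\end{claim}
\begin{proof}
Otherwise, Lemma~\ref{lem:merge} applied to $\vec F$ gives an orientation $\vec f=(x^\out,y^\inn)$ of a link $f\in F$, with $x^\out,y^\inn\in X$. By \eqref{eq:inout}, we have $v^\out\notin X$. Thus $x\ne v$, and $\vec f$ is neither orientation of $e$, so $f\neq e$.

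Let $h$ be the $(w(e)+w(f))$-link between $x$ and $v$, and put $\vec h=(x^\out,v^\inn)$. Part (i) of the lemma and its mirror image give $\D(h)\subseteq\D(e)\cup\D(f)$. Hence $c(h)\le c(e)+c(f)$. As before, it suffices to show that $h$ covers every tight set $W$ not covered by $F\setminus\{e,f\}$. We are free to replace $W$ by $W^\top$.

If $f$ covers $W$, we may thus assume that $\vec f$ does. Suppose that $\vec h$ does not cover $W$. By part (ii), $W$ is covered by some $g\in\vec F\setminus\{\vec e\}$ whose head lies outside $X$. The two orientations of $f$ have heads $y^\inn$ and $x^\inn$, and the reverse orientation of $e$ has head $u^\inn$. These three nodes are in $X$, the last two by \eqref{eq:inout}. So $g$ belongs to a link of $F\setminus\{e,f\}$, contrary to the choice of $W$.

If $f$ does not cover $W$, we may assume that $W$ is private for $\vec e$. Then $x^\out\in X\subseteq W$ and $v^\inn\notin W$, so $\vec h$ covers $W$.
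\end{proof}

The reverse orientation $(v^\out,u^\inn)$ has smallest private set $Y^\top$ and largest private set $X^\top$. We have $\tilde t\in Z_S\cap Y^\top$ and $\tilde s\in Z_T\setminus X^\top$. Applying the claim to this orientation gives a terminal $z''\in Y^\top$ with $v^\out\in L(\tilde t,\tilde s,z'')$. Let $z'$ be the other copy of $z''$. The mirror of $L(\tilde t,\tilde s,z'')$ is $R(s,t,z')$, so $z'\notin Y$ and $v^\inn\notin R(s,t,z')$.

Thus $e$ belongs to the class $(s,t,z,z',w(e))$. The corner link $e'$ of this class has an orientation with tail in $L(s,t,z)\subseteq X$ and head outside $R(s,t,z')\supseteq Y$. This orientation covers all private sets of $\vec e$, and the other orientation of $e'$ covers their mirrors. Replacing $e$ by $e'$ contradicts the choice of $F$.
\end{proof}

Parts (a) and (c) of Theorem~\ref{th:undir} follow from Lemma~\ref{lem:metric2} and Theorem~\ref{th:corner2}, exactly as at the end of Section~\ref{sec:corner}. For part (b), Proposition~\ref{prop:reach} holds with $\vec F$ in place of $F$, and Theorem~\ref{th:FT} applies unchanged. This gives an $O(p^{20})$-bit instance of a problem in NP. Finding a minimum cost link set that makes a tree 2-node-connected is NP-hard \cite{FJJ}. It is a special case of our undirected problem, with unit weights and $p$ equal to the number of links. The last step of Section~\ref{sec:size} therefore yields a polynomial kernel, and Theorem~\ref{th:undir} is proved.

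\end{document}
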